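\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\one}{1\!\!1}
\newcommand{\oX}{\overline{X}}
\newcommand{\oJ}{\bar{J}}

\begin{document}

\title{Optimal stopping of the maximum of a spectrally negative Markov additive process: a corrected theorem with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

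\begin{abstract}
\c{C}a\u{g}lar, Kyprianou and Vardar-Acar \cite{CKV} proposed a formula, in terms of scale matrices, for the value of an optimal stopping problem driven by the running maximum of a spectrally negative Markov additive process. Their main theorem is false as stated, already for a Brownian motion with an independent two-state modulator. We give necessary and sufficient conditions for its conclusion, and so prove the theorem in every case in which it is true. The proof consists of one Laplace transform and one telescoping sum. It needs no It\^o formula, exit identity or excursion theory, and it treats bounded and unbounded variation together. The counterexamples come from the Shepp--Shiryaev problem.

\smallskip
\noindent MSC Classification: 60G40

\smallskip
\noindent Key words: Optimal stopping, Markov additive processes, scale matrices, running maximum.
\end{abstract}

\section{Introduction}

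This paper concerns the problem of stopping a Markov additive process (MAP) when the reward is a discounted function of its running maximum. We first fix the process, which is that of \cite{CKV}; background can be found in \cite[Chapter XI]{Asm}.

\bigskip

The modulator $J$ is an irreducible Markov chain on $E=\{1,\dots,N\}$ with rate matrix $\Q$ and jump times $\sigma_1<\sigma_2<\cdots$ (all infinite if $N=1$). While $J=i$, the real-valued process $X$ moves as a L\'evy process which has no positive jumps and whose paths are not non-increasing. Each transition of $J$ may add an independent non-positive jump to $X$, with a law depending on the transition. We assume that $X$ is not monotone, and work with the usual augmentation of the filtration of $(X,J)$. The matrix exponent $\bPsi$ satisfies
\begin{equation}\label{exponent}
\E_{(0,i)}[\e^{\beta X_t};J_t=k]=(\e^{t\bPsi(\beta)})_{i,k},\qquad \beta,t\ge0 .
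\end{equation}
For $q>0$, let $\Phi(q)$ be the value of $\beta>0$ at which the Perron--Frobenius eigenvalue of $\bPsi(\beta)$ equals $q$.

\bigskip

Given $X_0=x\le s$, put $\oX_t=s\vee\sup_{u\le t}X_u$ and $\tau_r^+=\inf\{t\ge0:X_t>r\}$. As there are no positive jumps, $\oX$ is continuous, and $X=\oX=r$ at time $\tau_r^+$ whenever $r\ge s$ and this time is finite. The process $\oJ$ records the state in which the maximum was set. It is given an initial value $j$, is set equal to $J_t$ at every $t\ge0$ with $X_t=\oX_t$, and otherwise keeps its value.\footnote{In \cite{CKV}, $\oJ_t$ is the value of $J$ at time $\sup\{u\le t:X_u=\oX_t\}$. This set is empty if $X$ has left its maximum by a jump, and we then use the state from which it jumped. Our counterexamples have continuous paths, so they do not depend on this convention.} Thus $\oJ$ is a right-continuous step process which changes only when $X=\oX$. Since $J$ must jump between any two of these changes, there are at most $n+1$ of them in $(0,\sigma_n]$.

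Write $\Xi=(X,\oX,J,\oJ)$. For $q>0$ and $f:\R\times E\to(0,\infty)$, the problem is to find
\begin{equation}\label{OST}
V(x,s,i,j)=\sup_\tau\E_{(x,s,i,j)}[\e^{-q\tau}f(\oX_\tau,\oJ_\tau)],\qquad x\le s,\ i,j\in E,
\end{equation}
where $\tau$ ranges over almost surely finite stopping times.

\bigskip

Problems of this type go back to Shepp and Shiryaev \cite{SS}. For diffusions, Peskir \cite{Pes} showed that the boundary solves a first-order differential equation, and that his maximality principle selects the right solution. For spectrally negative L\'evy processes, solutions in terms of scale functions were found by Avram, Kyprianou and Pistorius \cite{AKP}, Ott \cite{Ott}, and Kyprianou and Ott \cite{KO}. The main theorem of \cite{CKV} asserts that the same formula solves \eqref{OST}, with one differential equation for each state of the modulator. The argument there uses exit identities, smoothness properties of scale matrices obtained from excursion theory, a generator equation and an extension of It\^o's formula. We know of no other proof, and of no earlier correction.

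\bigskip

\emph{That theorem cannot be proved as printed, because it is false.} We prove instead that its conclusion is equivalent to three explicit conditions (Theorem \ref{main}). None of the three can therefore be weakened, and the moment assumption of \cite{CKV} turns out to be unnecessary. We use no result of \cite{CKV}, and from the theory of scale matrices we take only their existence and continuity.

The method is to freeze the maximum on a grid of levels. Such grids were used by Lehoczky \cite{Leh} to compute drawdown laws of diffusions, and by Landriault, Li and Zhang \cite{LLZ} for L\'evy processes. Egami and Oryu \cite{EO} also treat stopping problems one level of the maximum at a time, by excursion theory. Here the grid takes the place of stochastic calculus in the verification. The maximum is frozen at the point of each cell where the stopping boundary is lowest, which gives the upper bound and the optimality of the strategy from a single identity.

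\bigskip

Section \ref{scale} recalls the scale matrices and derives the one martingale that we need. Section \ref{solution} states the claim of \cite{CKV} and the corrected theorem, explains the difference, and gives the proof. Section \ref{shepp} contains the counterexamples, and Section \ref{conclusion} says what is left open.

\section{Scale matrices}\label{scale}

Fix $q>0$. The scale matrix was introduced by Kyprianou and Palmowski \cite{KP}. By Ivanovs and Palmowski \cite[Theorem 1]{IP}, there is a continuous function $\W^{(q)}:[0,\infty)\to\R^{N\times N}$ such that, for all large $\beta$,
\begin{equation}\label{LT}
\int_0^\infty\e^{-\beta x}\W^{(q)}(x)\,\dd x=(\bPsi(\beta)-q\I)^{-1},
\end{equation}
the integral converging absolutely. Set $\W^{(q)}=\boldsymbol{0}$ on $(-\infty,0)$ and $\Z^{(q)}(x)=\I+\int_0^x\W^{(q)}(y)\,\dd y\,(q\I-\Q)$. Only the row sums of $\Z^{(q)}$ enter the problem. With $\one=(1,\dots,1)^T$, they are
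\[
z_i(x):=[\Z^{(q)}(x)\one]_i=1+q\int_0^x[\W^{(q)}(y)\one]_i\,\dd y .
\]
Each $z_i$ is continuous on $\R$, equals $1$ on $(-\infty,0]$, and is continuously differentiable on $[0,\infty)$, where $z_i'(0)$ means the right derivative.

Stopped versions of the following martingale appear in \cite{AKP} for L\'evy processes and in \cite{CKV} for MAPs. We obtain it directly from \eqref{LT}.

\begin{lem}\label{mart}
For every $b\in\R$ and every starting point, the process
\[
\e^{-qt}z_{J_t}(X_t-b)+q\int_0^t\e^{-qu}\mathbf{1}_{(X_u<b)}\,\dd u,\qquad t\ge0,
\]
is a right-continuous martingale.
\end{lem}

\begin{proof}
By translation we may take $b=0$. For $\varphi:\R\to\R^N$ write
\[
[P_t\varphi(x)]_i=\E_{(x,i)}[\e^{-qt}\varphi_{J_t}(X_t)],\qquad \widehat\varphi=\int_\R\e^{-\beta x}\varphi(x)\,\dd x,
\]
where $\beta$ is large, and put $\boldsymbol{A}=\bPsi(\beta)-q\I$. By \eqref{exponent} and Fubini's theorem, $\widehat{P_t\varphi}=\e^{t\boldsymbol{A}}\widehat\varphi$ whenever $\widehat\varphi$ converges absolutely.

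Let $w_i=z_i-1$ and $\chi(x)=q\mathbf{1}_{(x\ge0)}\one$. By \eqref{LT}, $|w(x)|\le C\e^{\beta x}$ on $\R$ and $\boldsymbol{A}\widehat w=(q/\beta)\one=\widehat\chi$. Hence $(\e^{t\boldsymbol{A}}-\I)\widehat w=\int_0^t\e^{u\boldsymbol{A}}\widehat\chi\,\dd u$, and uniqueness of Laplace transforms gives
\[
P_tw(x)-w(x)=\int_0^tP_u\chi(x)\,\dd u
\]
for almost every $x$. Both sides are right-continuous in $x$ by dominated convergence, so equality holds for every $x$. Adding $\e^{-qt}-1=-q\int_0^t\e^{-qu}\dd u$ to each coordinate shows that the process in the statement has mean $z_i(x)$ for every $t$ and every starting point $(x,i)$. The Markov property now makes it a martingale.
\end{proof}

\section{Optimal Stopping Problem solution}\label{solution}

Throughout, $f(\cdot,j)$ is positive and continuously differentiable, and $g:\R\times E\to[0,\infty)$ solves
\begin{equation}\label{ODE}
g'(s,j)=1-\frac{f'(s,j)}{f(s,j)}\,\frac{z_j(g(s,j))}{z_j'(g(s,j))},\qquad s\in\R,\ j\in E.
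\end{equation}
The right-hand side is continuous in $s$, so $g(\cdot,j)$ is continuously differentiable. The stopping boundary, the candidate strategy and the candidate value are
\begin{gather*}
b(s,j)=s-g(s,j),\qquad \tau_g=\inf\{u>0:X_u<b(\oX_u,\oJ_u)\},\\
V_g(x,s,i,j)=f(s,j)\,z_i(x-b(s,j)).
\end{gather*}
In this notation the main theorem of \cite{CKV} reads as follows.

\begin{claim}[{\cite[Theorem 2]{CKV}}]
Suppose that $\tau_g$ is almost surely finite, that $g(s,j)\le a(j):=\inf\{x>0:z_j(x)\le1\}$, and that
\begin{equation}\label{moments}
\E\int_0^t\big(f(\oX_u,\oJ_u)\e^{\Phi(q)X_u}\big)^p\,\dd u<\infty,\qquad p=1,2,\quad t\ge0.
\end{equation}
Then $V=V_g$ and $\tau_g$ is optimal.
\end{claim}

Section \ref{shepp} disproves the Claim. The correct statement is the following.

\begin{thm}\label{main}
Suppose that $\tau_g$ is almost surely finite from every starting point. Then $V=V_g$ and $\tau_g$ is optimal, from every starting point, if and only if the following three conditions hold.
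\begin{itemize}
\item[\rm(A)] $z_i(y)\ge1$ for all $i,j\in E$, $s\in\R$ and $0\le y\le g(s,j)$.
\item[\rm(B)] $f(s,j)\,z_k(g(s,j))=f(s,k)\,z_k(g(s,k))$ for all $j,k\in E$ and $s\in\R$.
\item[\rm(C)] From every starting point,
\[
\lim_{r\to\infty}\E\big[\e^{-q\tau_r^+}V_g(r,r,J_{\tau_r^+},J_{\tau_r^+});\ \tau_r^+<\tau_g\big]=0 .
\]
\end{itemize}
Conditions {\rm(A)} and {\rm(B)} alone imply $V\le V_g$.
\end{thm}

\begin{rem}\label{check}
The bound $g(s,j)\le a(j)$ in the Claim gives (A) for $i=j$, and the bound $g(s,j)\le\min_i a(i)$ gives all of it. When $N=1$, both (A) and (B) are automatic. Condition (C) holds as soon as
\begin{equation}\label{growth}
\lim_{r\to\infty}\e^{-\Phi(q)r}f(r,k)\,z_k(g(r,k))=0,\qquad k\in E.
\end{equation}
Indeed, if $\boldsymbol{v}$ is the positive Perron--Frobenius eigenvector of $\bPsi(\Phi(q))$, then $\e^{\Phi(q)X_t-qt}v_{J_t}$ is a positive martingale by \eqref{exponent}. Optional stopping gives $\E[\e^{-q\tau_r^+}]\le C\e^{-\Phi(q)(r-x)}$.
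\end{rem}

\subsection{Where the conditions come from}

This subsection is motivation and is not used in the proof. Condition (A) says that $V_g\ge f$. While $(\oX,\oJ)$ stays constant, Lemma \ref{mart} makes $\e^{-qt}V_g(\Xi_t)$ a supermartingale, with no drift above the boundary. The pair $(\oX,\oJ)$ can move in two ways, and the value should be unaffected by both. Equation \eqref{ODE} deals with an increase of $\oX$. Condition (B), which reads
\[
V_g(s,s,k,j)=V_g(s,s,k,k),
\]
deals with the jump of $\oJ$ from $j$ to $k$ when $X$ returns to its maximum in state $k$. Finally, (C) says that no value escapes to infinity.

Condition (B) is imposed during the heuristic derivation in \cite[Section 3.1]{CKV}. However, it is not a hypothesis of the theorem there, it does not follow from \eqref{ODE}, and the It\^o expansion in the proof has no term for the jumps of $\oJ$. That proof also takes from the heuristic the assertion that $\tau_g$ has payoff $V_g$, which needs (C).

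\subsection{Verification of Optimality}

We fix a starting point $(x,s,i,j)$ and omit it from the expectations.

\begin{lem}\label{freeze}
Assume {\rm(B)}. Let $r>s$ and let $\tau\le\tau_r^+$ be an almost surely finite stopping time. Then
\[
\E[\e^{-q\tau}V_g(\Xi_\tau)]\le V_g(x,s,i,j),
\]
with equality if $\tau\le\tau_g$.
\end{lem}

\begin{proof}
The function $V_g$ is bounded when its first argument is at most $r$ and its second lies in a compact set. By bounded convergence we may therefore assume that $\tau\le n\wedge\sigma_n$ for some $n$. If $x=s$, then (B) lets us assume that $j=i$, so that in all cases $\oJ_0=j$.

\smallskip
\emph{Step 1: freezing the maximum.} Let $m\ge1$, $h=(r-s)/m$ and $s_p=s+ph$. Stage $0$ begins at time $0$, stage $p\ge1$ begins at time $\tau^+_{s_p}$, and each stage lasts until the next begins. For $t$ in stage $p$ we have $\oX_t\in[s_p,s_{p+1}]$, and we let $\alpha_t$ be the least point of this interval at which $b(\cdot,\oJ_t)$ attains its minimum over the interval. Then
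\begin{equation}\label{tag}
|\alpha_t-\oX_t|\le h,\qquad b(\alpha_t,\oJ_t)\le b(\oX_t,\oJ_t)\le\oX_t .
\end{equation}
As $\oX$ is continuous, \eqref{tag} also holds with $(\alpha_{t-},\oJ_{t-})$ in place of $(\alpha_t,\oJ_t)$.

Let $\mathcal{R}$ be the set of times in $(0,\tau]$ at which a stage begins or $\oJ$ changes. There are at most $m$ times of the first kind and at most $n+1$ of the second. They cut $[0,\tau]$ into a bounded number of intervals, and on each of these $(\alpha,\oJ)$ is constant, with one of finitely many values. Apply Lemma \ref{mart} and optional stopping on each interval, with $b=b(\alpha,\oJ)$, multiply by $f(\alpha,\oJ)$, and add. This gives
\begin{multline}\label{telescope}
\E[\e^{-q\tau}V_g(X_\tau,\alpha_\tau,J_\tau,\oJ_\tau)]
+q\,\E\int_0^\tau\e^{-qu}f(\alpha_u,\oJ_u)\mathbf{1}_{(X_u<b(\alpha_u,\oJ_u))}\,\dd u\\
=V_g(x,\alpha_0,i,j)+\E\sum_{t\in\mathcal{R}}\e^{-qt}\Delta_t,
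\end{multline}
where
\[
\Delta_t=V_g(X_t,\alpha_t,J_t,\oJ_t)-V_g(X_t,\alpha_{t-},J_t,\oJ_{t-}).
\]
The integral in \eqref{telescope} is non-negative. It vanishes if $\tau\le\tau_g$, because $X_u\ge b(\oX_u,\oJ_u)\ge b(\alpha_u,\oJ_u)$ for $0<u<\tau_g$.

\smallskip
\emph{Step 2: the sum is negligible.} Let $a\in[s,r]$ and $k,l\in E$, and suppose that $|a'-a|\le h$ and $b(a',l)\le a$. Then both $a-b(a',l)$ and $a-b(a,l)$ lie in $[0,\infty)$, where $z_k$ is continuously differentiable. A first-order expansion gives, uniformly in $a$ and $a'$ as $h\to0$,
\begin{equation}\label{taylor}
V_g(a,a',k,l)-V_g(a,a,k,l)=(a'-a)D_{k,l}(a)+o(h),
\end{equation}
where
\[
D_{k,l}(a)=f'(a,l)\,z_k(g(a,l))-f(a,l)\,b'(a,l)\,z_k'(g(a,l)).
\]
The functions $D_{k,l}$ are bounded on $[s,r]$, and \eqref{ODE} says precisely that $D_{k,k}=0$.

At a time $t\in\mathcal{R}$ we have $X_t=\oX_t=:a$, and hence $J_t=\oJ_t=:k$. Put $l=\oJ_{t-}$. By (B),
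\[
\Delta_t=\big[V_g(a,\alpha_t,k,k)-V_g(a,a,k,k)\big]-\big[V_g(a,\alpha_{t-},k,l)-V_g(a,a,k,l)\big],
\]
and \eqref{tag} allows us to apply \eqref{taylor} to both brackets. So $\Delta_t=o(h)$ if $l=k$, and $\Delta_t=O(h)$ otherwise, with non-random bounds. Since $mh=r-s$,
\[
\sum_{t\in\mathcal{R}}|\Delta_t|\le m\,o(h)+(n+1)\,O(h)\longrightarrow0\qquad\text{as }m\to\infty .
\]
Finally, $\alpha_\tau\to\oX_\tau$ and $\alpha_0\to s$ by \eqref{tag}. The lemma follows from \eqref{telescope} by bounded convergence.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Assume first only (B). By right-continuity, $X\le b(\oX,\oJ)$ at time $\tau_g$, so that $V_g(\Xi_{\tau_g})=f(\oX_{\tau_g},\oJ_{\tau_g})$. Lemma \ref{freeze} with $\tau=\tau_g\wedge\tau_r^+$ gives
\[
V_g(x,s,i,j)=\E[\e^{-q\tau_g}f(\oX_{\tau_g},\oJ_{\tau_g});\ \tau_g\le\tau_r^+]
+\E[\e^{-q\tau_r^+}V_g(r,r,J_{\tau_r^+},J_{\tau_r^+});\ \tau_r^+<\tau_g].
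\]
As $r\to\infty$ we have $\tau_r^+\uparrow\infty$, and the first term increases to the expected payoff of $\tau_g$. Therefore
\begin{equation}\label{payoff}
\text{under (B), the expected payoff of $\tau_g$ is $V_g$ if and only if (C) holds.}
\end{equation}

\emph{Sufficiency.} By (A), $V_g(\Xi_t)\ge f(\oX_t,\oJ_t)>0$. For any almost surely finite stopping time $\tau$, Fatou's lemma and Lemma \ref{freeze} give
\[
\E[\e^{-q\tau}f(\oX_\tau,\oJ_\tau)]\le\liminf_{r\to\infty}\E\big[\e^{-q(\tau\wedge\tau_r^+)}V_g(\Xi_{\tau\wedge\tau_r^+})\big]\le V_g(x,s,i,j).
\]
So (A) and (B) imply $V\le V_g$. If (C) holds too, then $\tau_g$ attains this bound by \eqref{payoff}.

\emph{Necessity.} Suppose that $V=V_g$ and that $\tau_g$ is optimal. Stopping at once shows that $V_g(x,s,i,j)\ge f(s,j)$ for $x<s$, which gives (A) by continuity. From $(s,s,k,j)$ the process $\oJ$ takes the value $k$ immediately, so $V(s,s,k,j)=V(s,s,k,k)$, which is (B). Then (C) follows from \eqref{payoff}.
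\end{proof}

\section{Shepp--Shiryaev optimal stopping problem}\label{shepp}

Take $f(s,j)=h_j\e^s$ with $h_j>0$. Let $X$ be a standard Brownian motion, let $J$ be an independent chain on $\{1,2\}$ which switches at unit rate, and let $q=2$. Then $\Phi(q)=2$ and $(\bPsi(\beta)-q\I)^{-1}\one=2(\beta^2-4)^{-1}\one$, so that
\[
z_1(x)=z_2(x)=\cosh 2x,\qquad x\ge0 .
\]
Thus $a(1)=a(2)=\infty$. Moreover \eqref{moments} holds, because $\oX_t$ has all exponential moments. Equation \eqref{ODE} becomes
\begin{equation}\label{BM}
g'=1-\tfrac12\coth 2g .
\end{equation}
It has the constant solution $c=\frac14\log3$, for which $\cosh2c=2/\sqrt3$ and $\tau_g$ is almost surely finite. If $h_1=h_2$, this solution satisfies (A), (B) and \eqref{growth}, and Theorem \ref{main} recovers the classical answer. In each of the next two examples, all the hypotheses of the Claim hold and its conclusion fails.

\begin{exa}[failure of (B)]\label{exB}
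Let $h_1=1$, $h_2=2$ and $g\equiv c$. For $x<0$ the Claim gives
\[
V(x,0,2,1)=z_2(x+c)\le 2/\sqrt3 .
\]
Now stop at $T=\tau^+_{|x|}$, which is almost surely finite. If $J$ has not switched by then, $\oJ_T=2$ and the reward is at least $2$. Hence
\[
V(x,0,2,1)\ge2\,\E[\e^{-2T};T<\sigma_1]=2\,\E[\e^{-3T}]=2\,\e^{-2\sqrt6\,|x|},
\]
which exceeds $2/\sqrt3$ when $x$ is close to $0$. This also contradicts \cite[Theorem 3]{CKV}, which gives the same formula for this problem.

No other solution of \eqref{BM} rescues the Claim. If its conclusion held for some $g$, then by (B) the function $u(s)=h_j\e^s\cosh 2g(s,j)$ would not depend on $j$. By \eqref{BM}, $u'(s)/u(s)=2\tanh2g(s,j)$. This forces $g(s,1)=g(s,2)$, and then $h_1=h_2$.
\end{exa}

\begin{exa}[failure of (C)]\label{exC}
Let $h_1=h_2=1$, and in both states let $g$ be a solution of \eqref{BM} with $g(0)>c$. Then $g>c$ and $0<g'<\frac12$, so $g$ is defined on all of $\R$ and $b$ is increasing. Consequently $\tau_g$ is at most the first passage time of $X$ below $b(s)$, which is almost surely finite. The Claim gives $V(s,s,i,i)=\e^s\cosh2g(s)$, whereas the true value is the smaller number $\e^s\cosh2c$. Here (A) and (B) hold, so it is (C) that fails.
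\end{exa}

Example \ref{exC} is the phenomenon behind Peskir's maximality principle \cite{Pes}. The need to select a solution is recognised in \cite[Remark 3]{CKV}, but the hypotheses of the Claim do not make the selection. Example \ref{exB} is the more serious of the two, since no selection helps.

For a general MAP with $\Phi(q)>1$, consider a constant solution $g(s,j)=c_j$ of \eqref{ODE} with $\tau_g$ almost surely finite. Then \eqref{growth} holds. By Theorem \ref{main}, the formula $V(x,s,i,j)=h_j\e^sz_i(x-s+c_j)$ is correct, with $\tau_g$ optimal, exactly when every $z_i$ is at least $1$ on $[0,\max_jc_j]$ and $h_jz_k(c_j)=h_kz_k(c_k)$ for all $j,k\in E$.

\section{Conclusion}\label{conclusion}

Theorem \ref{main} determines exactly when the solution proposed in \cite{CKV} is correct, and Lemmas \ref{mart} and \ref{freeze} are all that its verification requires. For $N\ge2$, condition (B) is a strong restriction: it imposes $N(N-1)$ identities on $N$ functions which already satisfy $N$ differential equations. When it fails, the proposed formula is wrong, and we do not solve \eqref{OST}. Work on regime switching such as \cite{Guo} suggests that the optimal boundary will then depend on the current state $J_t$ as well as on $\oJ_t$, and will satisfy a coupled system.

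\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}, 2nd edition. Springer, 2003.

\bibitem{AKP} F. Avram, A. E. Kyprianou and M. R. Pistorius. Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options. \emph{Ann. Appl. Probab.} 14 (2004), 215--238.

\bibitem{CKV} M. \c{C}a\u{g}lar, A. Kyprianou and C. Vardar-Acar. An optimal stopping problem for spectrally negative Markov additive processes. \emph{Stochastic Process. Appl.} 150 (2022), 1109--1138. Statements and numbering are quoted from arXiv:1912.10134.

\bibitem{EO} M. Egami and T. Oryu. Optimal stopping when the absorbing boundary is following after. arXiv:1308.0509.

\bibitem{Guo} X. Guo. An explicit solution to an optimal stopping problem with regime switching. \emph{J. Appl. Probab.} 38 (2001), 464--481.

\bibitem{IP} J. Ivanovs and Z. Palmowski. Occupation densities in solving exit problems for Markov additive processes and their reflections. \emph{Stochastic Process. Appl.} 122 (2012), 3342--3360.

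\bibitem{KO} A. E. Kyprianou and C. Ott. A capped optimal stopping problem for the maximum process. \emph{Acta Appl. Math.} 129 (2014), 147--174.

\bibitem{KP} A. E. Kyprianou and Z. Palmowski. Fluctuations of spectrally negative Markov additive processes. \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, Springer, 2008, 121--135.

\bibitem{LLZ} D. Landriault, B. Li and H. Zhang. On magnitude, asymptotics and duration of drawdowns for L\'evy models. \emph{Bernoulli} 23 (2017), 432--458.

\bibitem{Leh} J. P. Lehoczky. Formulas for stopped diffusion processes with stopping times based on the maximum. \emph{Ann. Probab.} 5 (1977), 601--607.

\bibitem{Ott} C. Ott. Optimal stopping problems for the maximum process with upper and lower caps. \emph{Ann. Appl. Probab.} 23 (2013), 2327--2356.

\bibitem{Pes} G. Peskir. Optimal stopping of the maximum process: the maximality principle. \emph{Ann. Probab.} 26 (1998), 1614--1640.

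\bibitem{SS} L. Shepp and A. N. Shiryaev. The Russian option: reduced regret. \emph{Ann. Appl. Probab.} 3 (1993), 631--640.

\end{thebibliography}

\end{document}
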